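\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\title{Early Defects, Gumbel Fluctuations, and Worst-Case Extremality\\in the 2-Choices Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\,d}

\begin{document}
\maketitle

\begin{abstract}
We study the 2-Choices dynamics on $n$ agents and determine its worst-case consensus time. This time was known to lie between $\Omega(n/\log n)$ and $O(n\log^3n)$. We prove that it is
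\[
        \left(\frac{\pi^2}{4}+o(1)\right)\frac{n}{\log n},
\]
and that every configuration whose opinions all have $o(\log n)$ supporters is extremal to first order. When all opinions are initially distinct, we obtain a Gumbel limit law with explicit constants. After Poissonization, one opinion grows like an explosive birth-and-death chain whose passage time is a sum of independent exponential variables. The consensus time is governed by the expected number of opinions that complete this passage early.

The same arguments give the order of the worst-case time for every number $k$ of initial opinions, with no logarithmic gap.
\end{abstract}

\section{Introduction}

Let $T$ denote the number of rounds that the 2-Choices dynamics needs to bring $n$ agents to a common opinion. In each round, every agent draws two agents uniformly at random with replacement, itself included. If the two hold the same opinion, the agent adopts it. Otherwise it keeps its own. All agents update simultaneously.

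For two opinions, Doerr, Goldberg, Minder, Sauerwald and Scheideler~\cite{Doerr} proved that $T=O(\log n)$. Berenbrink, Clementi, Els\"asser, Kling, Mallmann-Trenn and Natale~\cite{Berenbrink} showed that many opinions make the process slow: $T=\Omega(n/\log n)$ if no opinion has more than $O(\log n)$ supporters. For $k$ opinions, Ghaffari and Lengler~\cite{GL} obtained $T=O(k\log n)$ when $k=O(\sqrt{n/\log n})$. Shimizu and Shiraga~\cite{SS} extended this to $k=o(n/\log^2n)$ and gave the first bound valid for all $k$, namely $O(n\log^3n)$. D'Archivio~\cite{DArchivio} then identified the largest initial density as the parameter governing $T$ up to logarithmic factors. Related recent work gives nearly optimal bounds for rules with larger samples~\cite{dAmore} and limit laws for two opinions~\cite{BP}.

These results leave a factor $\log^4n$ between the bounds for the worst case. They do not decide whether 2-Choices is faster or slower, in the worst case, than the Voter model, in which each agent copies one sample and consensus takes order $n$ rounds. To our knowledge, both the order of the worst case and the limit law for many opinions were open.

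Our proof of the Gumbel law parallels, and takes its terminology from, Long's terminal-defect treatment of the double Dixie cup problem~\cite{Long}. There, Poissonization expresses the completion time as an extreme of independent sums of exponential variables. A defect is a coupon still incomplete at a deadline, and the expected number of defects determines the probability that there is none~\cite[Theorem~4.1]{Long}. Our defects lie in the opposite tail. An \emph{early defect} is an opinion that gains $\log^3n$ supporters before a deadline, and we argue in the order
\[
        \text{Poissonized opinion}\ \longrightarrow\ \text{early-defect mass}\ \longrightarrow\ \text{first defect}\ \longrightarrow\ \text{consensus}.
\]
Two obstacles are absent from the coupon problem. Opinions are dependent, because each gain is another opinion's loss. Also, from an arbitrary configuration the rate of loss is random and changes with time.

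Several supporting tools are due to others. We use one theorem of~\cite{SS} to finish the process after the slow phase has ended. Controlling noise over many rounds at once is also a theme of that paper. The factorization of birth-and-death passage times is classical~\cite{KM,Keilson}, and the second-moment method under a change of measure is standard.

\subsection{Summary of results}

Logarithms are natural, and all limits are taken as $n\to\infty$.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \textbf{Distinct opinions and the Gumbel law.} If the $n$ agents start with different opinions, then
\[
        \frac{\pi^2n}{4T}-\log n-\frac12\log\log n-\log\frac{4}{\sqrt{\pi e}}\ \Rightarrow\ G,
\]
where $\Pbb(G\le\xi)=\exp(-e^{-\xi})$. This is Theorem~\ref{thm:gumbel}.

\item \textbf{Worst-case extremality.} From every initial configuration, $T\le(\pi^2/4+o(1))n/\log n$ with probability $1-o(1)$ and in expectation. The constant is attained whenever all opinions have $o(\log n)$ supporters. In particular, 2-Choices beats the Voter model in the worst case by a factor of order $\log n$. This is Theorem~\ref{thm:worst}.

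\item \textbf{Every number of opinions.} For $2\le k\le n$, the worst-case time with at most $k$ opinions has order
\[
        k_*\log\left(2+\frac{n}{k_*\log n}\right),
        \qquad k_*=\min\left\{k,\frac n{\log n}\right\}.
\]
The balanced configuration attains this order. This is Theorem~\ref{thm:allk}.
\end{enumerate}

\subsection{Reusable modules}

Three parts of the proof may be useful for other sampling dynamics.
\begin{itemize}[leftmargin=*]
\item The \emph{defect transfer module} recovers the zero-defect probability without independence. A product of one-opinion probabilities is shown to be almost a martingale.
\item The \emph{envelope module} replaces an unknown background by one curve that stays above almost all opinions. It then shows that some member of a large class escapes from this curve.
\item The \emph{passage-time module} converts a Laplace transform into a sharp small-time probability by means of log-concavity. It is proved in Appendix~\ref{app:passage}.
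\end{itemize}

\section{Poissonization and one-round identities}

Throughout, $n$ is sufficiently large, $\ell=\log n$, and $L=\lceil\ell^3\rceil$. The letters $c,C$ denote positive absolute constants that may change from line to line. Let $X_i(r)$ be the \emph{size} of opinion $i$, that is, its number of supporters after $r$ rounds. Put
\[
        M(r)=\max_iX_i(r),\qquad
        m(r)=\frac1n\sum_iX_i(r)^2,\qquad
        \sigma_b=\min\{r:M(r)\ge b\}.
\]
Thus $m$ is the size-biased mean of the opinion sizes, and $1\le m\le M$.

\subsection{One round}

Condition on the current configuration. Each agent independently sees two copies of opinion $i$ with probability $X_i^2/n^2$. If $X_i=x$, its next size is therefore
\begin{equation}\label{eq:round}
        X_i'=x+N_i^+-N_i^-,\qquad
        N_i^+\sim\Bin\Bigl(n-x,\frac{x^2}{n^2}\Bigr),\qquad
        N_i^-\sim\Bin\Bigl(x,\frac mn-\frac{x^2}{n^2}\Bigr),
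\end{equation}
with $N_i^+$ and $N_i^-$ independent. We have $\E N_i^+\le x^2/n$, $\E N_i^-\le xm/n$, and
\begin{equation}\label{eq:drift}
        \E X_i'-x=\frac{x(x-m)}n .
\end{equation}
A binomial variable $N$ satisfies $\log\E e^{\theta N}\le(\theta+\theta^2)\E N$ for $|\theta|\le1$. Hence
\begin{equation}\label{eq:mgf}
        \log\E e^{\theta(X_i'-x)}\le\frac{\theta x(x-m)+\theta^2x(x+m)}{n},\qquad|\theta|\le1.
\end{equation}

For $\lambda>0$ define the nondecreasing function
\[
        f_\lambda(0)=0,\qquad f_\lambda(x)=\prod_{j=1}^{x-1}\Bigl(1+\frac{\lambda}{j^2}\Bigr)\quad(x\ge1).
\]
Euler's product gives, uniformly for $\lambda/\ell^2$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{eq:euler}
        f_\lambda(L)=\frac{\sinh(\pi\sqrt\lambda)}{\pi\sqrt\lambda}\,e^{-O(\lambda/L)}
        \sim\frac{e^{\pi\sqrt\lambda}}{2\pi\sqrt\lambda}.
\end{equation}

\begin{lemma}[Defect weight]\label{lem:weight}
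For every $i$ and $\lambda>0$, the process $e^{-\lambda r/n}f_\lambda(X_i(r))$ is a supermartingale.
\end{lemma}

\begin{proof}
Size $0$ is absorbing. For $x\ge1$ we have $f_\lambda(X_i')\le f_\lambda(x)(1+\lambda/x^2)^{N_i^+}$. The last factor has mean $(1+\lambda/n^2)^{n-x}\le e^{\lambda/n}$.
\end{proof}

Part (b) of the next proposition is the bound of~\cite{Berenbrink}. We include its short proof.

\begin{proposition}[First-moment bounds]\label{prop:lower}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $M(0)=o(\ell)$, then $\Pbb\bigl(T\le(1-\varepsilon)\pi^2n/(4\ell)\bigr)\to0$ for every $\varepsilon>0$.
\item If $M(0)\le K\ell$ with $K$ fixed, then $\Pbb\bigl(T\le n/((K+6)^2\ell)\bigr)\le1/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are at most $n$ opinions. Lemma~\ref{lem:weight} and the maximal inequality give
\[
        \Pbb(T\le r)\le n\,e^{\lambda r/n}\,\frac{f_\lambda(M(0))}{f_\lambda(L)}.
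\]
For (a), take $\lambda=(2\ell/\pi)^2$. Then $f_\lambda(L)=n^{2+o(1)}$ and
\[
        \log f_\lambda(M(0))\le\int_0^{M(0)}\log(1+\lambda/u^2)\dd u=o(\ell).
\]
The bound is therefore $n^{-\varepsilon+o(1)}$. For (b), take $\lambda=(K+6)^2\ell^2$. The factors with $K\ell\le j\le(K+6)\ell$ are at least $2$, so $f_\lambda(L)/f_\lambda(M(0))\ge n^3$. Also $e^{\lambda r/n}=n$ at the stated time.
\end{proof}

\subsection{The Poissonized opinion}

Measure time in units of $n$ rounds and freeze $m$ at a value $a>0$. The Poissonized version of \eqref{eq:round} is the continuous-time chain $Z$ on $\{0,\ldots,L\}$, absorbed at $0$ and $L$, with generator
\[
        \A_av(x)=x^2\bigl(v(x+1)-v(x)\bigr)-ax\bigl(v(x)-v(x-1)\bigr),\qquad 0<x<L.
\]
Let $\tau\le\infty$ be its hitting time of $L$. Put $u_a(s,x)=\Pbb_x(\tau\le s)$, with $u_a(s,x)=1$ for $x\ge L$. Since $Z$ moves by unit steps, $u_a$ is nondecreasing in $x$. Since $\A_af_\lambda\le\lambda f_\lambda$,
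\begin{equation}\label{eq:u-bound}
        u_a(s,x)\le e^{\lambda s}f_\lambda(x)/f_\lambda(L).
\end{equation}

\begin{lemma}[Passage-time input]\label{lem:passage}
Fix $a>0$. If $t\ell\to\pi^2/4$, then
\[
        u_a(t,1)\sim2\sqrt{\frac\pi t}\,\exp\Bigl(-\frac{\pi^2}{4t}-\frac a2\Bigr).
\]
\end{lemma}

The proof is in Appendix~\ref{app:passage}.

\subsection{The end of the process}

The only result on 2-Choices that we use without proof is the following. In the notation of~\cite{SS}, $m(0)=n\gamma_0$.

\begin{theorem}[Shimizu--Shiraga {\cite[Theorem~2.1]{SS}}]\label{thm:SS}
There are constants $c,C>0$ such that, from every configuration with $m(0)\ge C\ell^2$, we have $T\le Cn\ell/m(0)$ with probability $1-O(n^{-c})$.
\end{theorem}

One large opinion need not make $m$ large, so we need a version stated in terms of $M$. It is proved in Section~\ref{sec:fast}, independently of Section~\ref{sec:gumbel}.

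\begin{proposition}[Fast phase]\label{prop:fast}
There are constants $\zeta,c,C>0$ with the following property. If $\ell\le b\le n^{\zeta/2}$ and $M(0)\ge b$, then with probability $1-O(n^{-c})$,
\[
        T\le C\,\frac nb\log\Bigl(2+\frac b\ell\Bigr).
\]
\end{proposition}

\section{Distinct opinions: the Gumbel law}\label{sec:gumbel}

In this section $X_i(0)=1$ for $1\le i\le n$. The following inequality replaces independence.

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $U_1,\ldots,U_n$ be random variables in $[0,1]$, let $c_i\in[0,1]$, and put $\Delta_i=U_i-c_i$. Then
\[
        \Bigl|\E\prod_iU_i-\prod_i\E U_i\Bigr|
        \le\sum_{i<j}\bigl(\E|\Delta_i\Delta_j|+\E|\Delta_i|\,\E|\Delta_j|\bigr).
\]
\end{lemma}

\begin{proof}
By telescoping, the left side is at most $\sum_j|\Cov(\prod_{i<j}U_i,U_j)|$. Subtract $\prod_{i<j}c_i$ from the first argument and $c_j$ from the second. Then use $|\prod_{i<j}U_i-\prod_{i<j}c_i|\le\sum_{i<j}|\Delta_i|$.
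\end{proof}

\begin{theorem}[Gumbel law]\label{thm:gumbel}
If all initial opinions are distinct, then
\[
        \frac{\pi^2n}{4T}-\log n-\frac12\log\log n-\log\frac4{\sqrt{\pi e}}\Rightarrow G.
\]
\end{theorem}

\begin{proof}
Fix $\xi\in\mathbb R$ and $\eta\in(0,1)$. Define $t$ by
\[
        \frac{\pi^2}{4t}=\ell+\frac12\log\ell+\log\frac4{\sqrt{\pi e}}+\xi,
\]
and put $R=\lfloor nt\rfloor$ and $\sigma=\sigma_L$. By Lemma~\ref{lem:passage}, the Poissonized defect mass satisfies
\begin{equation}\label{eq:mass}
        n\,u_a(R/n,1)\to e^{-\xi-(a-1)/2}.
\end{equation}
We shall show that $\Pbb(\sigma>R)\to\exp(-e^{-\xi})$.

\emph{Step 1: two a priori bounds.} For $0\le x\le L$ we have $x(x-1)\le Cf_\ell(x)/\ell$. Indeed, $f_\ell(x)\ge\ell$ for $x\ge2$, and $f_\ell(x)\ge\ell^7/(7!)^2$ for $x\ge8$. Hence, for $r<\sigma$,
\[
        m(r)-1\le\frac C{n\ell}\sum_if_\ell(X_i(r)).
\]
Since $\ell R/n=O(1)$, Lemma~\ref{lem:weight} shows that the right side stays below $\eta$ for all $r\le R$, with probability $1-o(1)$.

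Next take $\lambda=(2\ell/\pi)^2$ and put
\[
        w_r(x)=e^{\lambda(R-r)/n}\frac{f_\lambda(x)}{f_\lambda(L)},\qquad W_r=\sum_iw_r(X_i(r)).
\]
Then $W_r$ is a nonnegative supermartingale. We have $\lambda t=\ell-\frac12\log\ell+O(1)$, and $f_\lambda(L)\sim n^2/(4\ell)$ by \eqref{eq:euler}. So $W_0=O(\sqrt\ell)$.

Let $\nu$ be the first $r$ with $m(r)>1+\eta$ or $W_r>\ell$. The two bounds give $\Pbb(\nu<\sigma\wedge R)=o(1)$.

\emph{Step 2: one round.} For $a\in\{1,1+\eta\}$ set
\[
        v_r(x)=u_a\Bigl(\frac{R-r}n,x\Bigr),\qquad
        \Phi_r=\prod_i\bigl(1-v_r(X_i(r))\bigr).
\]
Condition on the history up to a round $r<R\wedge\sigma\wedge\nu$. Write $x_i=X_i(r)$, $w_i=w_r(x_i)$ and $v=v_{r+1}$. Extinct opinions contribute a factor $1$ and may be ignored.

Put $\widetilde X_i=X_i(r+1)\wedge(x_i+2)$. The truncation changes some coordinate with probability at most $\sum_i(\E N_i^+)^3\le L^6/n^2$. Call $i$ \emph{touched} if $N_i^++N_i^->0$. By \eqref{eq:u-bound} and $f_\lambda(x+2)\le(1+\lambda)^2f_\lambda(x)$,
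\[
        |v(\widetilde X_i)-v(x_i)|\le(1+\lambda)^2w_i\,\one_{\{i\text{ touched}\}}.
\]
An opinion is touched with probability at most $2L^2/n$. Two given opinions are both touched with probability at most $4L^4/n^2+2L^3/n^2$. Here the first term accounts for two different agents, and the second for one agent moving between the two opinions. Since $\sum_iw_i\le\ell$, Lemma~\ref{lem:decouple} yields
\begin{equation}\label{eq:decoupled}
        \E\Phi_{r+1}=\prod_i\bigl(1-\E v(\widetilde X_i)\bigr)+O(\ell^C/n^2).
\end{equation}

By \eqref{eq:round}, the increment $\widetilde X_i-x_i$ equals $1$ with probability $x_i^2/n+O(L^4/n^2)$. It equals $-1$ with probability $x_im/n+O(L^4/n^2)$, and it has absolute value at least $2$ with probability $O(L^4/n^2)$. Thus
\[
        \E v(\widetilde X_i)=v(x_i)+\tfrac1n\A_mv(x_i)+O(\ell^Cw_i/n^2).
\]
The backward equation $\partial_su_a=\A_au_a$ and Taylor's formula give
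\[
        v_r(x_i)=v(x_i)+\tfrac1n\A_av(x_i)+O(\ell^Cw_i/n^2).
\]
The remainder is of this size because $|\A_a^2u_a(s,\cdot)(x_i)|\le CL^4w_r(x_i+2)$ for $s\le(R-r)/n$. Subtracting,
\begin{equation}\label{eq:sign}
        \E v(\widetilde X_i)-v_r(x_i)=\frac{(a-m)x_i}{n}\bigl(v(x_i)-v(x_i-1)\bigr)+O(\ell^Cw_i/n^2).
\end{equation}

The function $v$ is nondecreasing and $1\le m\le1+\eta$. So the main term in \eqref{eq:sign} is nonpositive for $a=1$ and nonnegative for $a=1+\eta$. With \eqref{eq:decoupled}, this proves
\[
        \E\Phi_{r+1}\ge\Phi_r-O(\ell^C/n^2)\quad(a=1),\qquad
        \E\Phi_{r+1}\le\Phi_r+O(\ell^C/n^2)\quad(a=1+\eta).
\]

\emph{Step 3: summation.} The errors add up to $o(1)$ over $R\le n$ rounds. Outside the event $\{\nu<\sigma\wedge R\}$, the stopped value $\Phi_{R\wedge\sigma\wedge\nu}$ equals $\one_{\{\sigma>R\}}$. Therefore
\[
        \bigl(1-u_1(R/n,1)\bigr)^n-o(1)\le\Pbb(\sigma>R)\le\bigl(1-u_{1+\eta}(R/n,1)\bigr)^n+o(1).
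\]
Apply \eqref{eq:mass} and let $\eta\downarrow0$. This proves the limit law with $\sigma$ in place of $T$.

Finally, apply Proposition~\ref{prop:fast} at time $\sigma$ with $b=L$. With probability $1-o(1)$, we have $0\le T-\sigma\le Cn\ell^{-3}\log\ell$. As $\sigma$ has order $n/\ell$, it follows that $n/T-n/\sigma\to0$ in probability.
\end{proof}

\section{Arbitrary configurations: the envelope module}\label{sec:envelope}

From a general configuration, $m$ is no longer nearly constant. This section gives a criterion for reaching size $b$ that holds however $m$ evolves.

Fix a level $b>M(0)$, a horizon $R$, and parameters satisfying
\begin{equation}\label{eq:parameters}
        0<\delta\le\tfrac14,\qquad 2b^3\le n^\delta,\qquad \tfrac1b\le\theta\le1,\qquad 1\le g\le\tfrac b2.
\end{equation}
Put $\kappa=2\theta b^2$ and $\sigma=\sigma_b$.

\subsection{The envelope}

There are at least $n/b$ opinions and fewer than $b$ possible sizes. So some positive size is shared initially by at least $n^{1-\delta}$ opinions. Let $y_*$ be the largest such size, and let $I$ be the set of opinions having it.

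Fewer than $bn^{1-\delta}$ opinions start above $y_*$. Before time $\sigma$, they contribute at most $b^3n^{-\delta}\le1/2$ to $m$. In particular,
\begin{equation}\label{eq:ystar}
        y_*\ge m(0)-\tfrac12.
\end{equation}
Define the adapted curve
\[
        y(0)=y_*+g,\qquad y(r+1)=y(r)+\frac{y(r)\bigl(y(r)-m(r)\bigr)+\kappa}{n}.
\]
Let $\rho$ be the first $r$ with $m(r)>y(r)+1$, and put $\nu=\sigma\wedge\rho$. The curve is nondecreasing up to time $\nu$. Indeed, if $y\le b$, then $y(y-m)\ge-b\ge-\kappa$. If $y>b$, then $y>m$.

\begin{lemma}[Envelope bound]\label{lem:envelope}
We have $\Pbb(\rho<\sigma)\le2b^2e^{-\theta g}$.
\end{lemma}

\begin{proof}
Let $X_j(0)\le y_*$. Suppose that $r<\nu$ and $1\le x=X_j(r)<y$. Then $x+y-m\ge0$, so
\[
        x(x-m)-y(y-m)=(x-y)(x+y-m)\le0.
\]
Also $\theta x(x+m)\le\kappa$. By \eqref{eq:mgf}, $e^{\theta(X_j-y)}$ is a supermartingale until time $\nu$ or until $X_j\ge y$. This remains true when $X_j=0$, since $y$ is nondecreasing. Hence $j$ reaches the curve by time $\nu$ with probability at most $e^{-\theta g}$.

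Let $N$ be the number of such opinions that do reach it. If $\rho<\sigma$, then
\[
        m(\rho)\le y(\rho)+\tfrac12+Nb^2/n,
\]
which forces $N\ge n/(2b^2)$. Markov's inequality completes the proof.
\end{proof}

\subsection{Escape from the envelope}

Choose deterministic numbers $\lambda_r\in[0,b^2]$. Define a deterministic curve by
\begin{equation}\label{eq:z}
        z(0)=-2g,\qquad z(r+1)=z(r)+\frac{\psi(z(r))+\lambda_r-3\kappa}{n},\qquad
        \psi(z)=\begin{cases}z(z+y_*),&z\ge0,\\3bz,&z<0.\end{cases}
\end{equation}
The function $\psi$ is nondecreasing. We assume that
\begin{equation}\label{eq:z-hyp}
        z\text{ is nondecreasing on }\{0,\ldots,R\},\qquad z(R)\ge b.
\end{equation}
Let $r_0$ be the first $r$ with $y_*+g+z(r)\ge0$.

For $i\in I$, let $\nu_i$ be the minimum of $R$, $\nu$, and the first $r$ with $X_i(r)\le y(r)+z(r)$. We construct a measure $\Qbb_i$ by reweighting each round $r<\nu_i$ as follows, where $x=X_i(r)$.
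\begin{itemize}[leftmargin=*]
\item Each agent not holding $i$ receives the weight
\[
        \frac{1+(\lambda_r/x^2)\one_{\{\text{it adopts }i\}}}{1+\lambda_r/n^2}.
\]
It then adopts $i$ with probability $(x^2+\lambda_r)/(n^2+\lambda_r)$.
\item If $r<r_0$, each agent holding $i$ is conditioned to keep it.
\end{itemize}
Under $\Qbb_i$ we have $x\ge1$ in all these rounds. Before $r_0$ the opinion loses no supporters, and from $r_0$ on we have $x>y+z\ge0$. Let $\Lambda_i=d\Qbb_i/d\Pbb$ be the product of the weights, taken to be $0$ once a weight vanishes.

\begin{lemma}[Escape criterion]\label{lem:escape}
Assume \eqref{eq:parameters} and \eqref{eq:z-hyp}. If $\Qbb_i(\Lambda_i>n^{1-2\delta})\le\varepsilon$ for every $i\in I$, then
\[
        \Pbb(\sigma_b>R)\le2\varepsilon+n^{-\delta}+(2b^2+2)e^{-\theta g}.
\]
\end{lemma}

\begin{proof}
Put $D=X_i-y$ and consider a round $r<\nu_i$ under $\Qbb_i$. The gain and the loss are still independent binomial variables. Since $4b^3\le n$, the mean gain is at least $(x^2+\lambda_r-1)/n$. The mean loss is at most $xm/n$, and the two means add up to at most $3b^2/n$. As in \eqref{eq:mgf},
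\[
        \log\E_{\Qbb_i}e^{-\theta(D'-D)}
        \le-\frac\theta n\bigl(D(x+y-m)+\lambda_r-1-\kappa-3\theta b^2\bigr).
\]
Here $1+\kappa+3\theta b^2\le3\kappa$. If $D\ge0$, then $x+y-m\ge x-1\ge D+y_*$. If $D<0$, then $|D|\le2g\le b$, and so $x+y-m\le3b$. In both cases
\[
        D(x+y-m)\ge\psi(D)\ge\psi(z(r)).
\]
Thus $e^{-\theta(D-z)}$, stopped at $\nu_i$, is a $\Qbb_i$-supermartingale with initial value $e^{-\theta g}$. Consequently the event
\[
        E_i=\{X_i(r)>y(r)+z(r)\text{ for all }r\le R\wedge\nu\}\cap\{\Lambda_i\le n^{1-2\delta}\}
\]
satisfies $\Qbb_i(E_i)\ge1-\varepsilon'$, where $\varepsilon'=\varepsilon+e^{-\theta g}$. We may assume $\varepsilon'<1$.

In a given round, the weight that $\Lambda_i$ assigns to an agent has conditional mean $1$. It is a nondecreasing affine function of the indicator that the agent ends the round with opinion $i$. For $i\ne j$ these indicators are mutually exclusive, hence negatively correlated. Different agents are conditionally independent, so $\E\Lambda_i\Lambda_j\le1$.

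The weighted defect count $S=\sum_{i\in I}\Lambda_i\one_{E_i}$ therefore satisfies
\[
        \E S\ge(1-\varepsilon')|I|,\qquad \E S^2\le|I|^2+n^{1-2\delta}|I|\le(1+n^{-\delta})|I|^2.
\]
By the Cauchy--Schwarz inequality, $\Pbb(S>0)\ge1-2\varepsilon'-n^{-\delta}$.

On $E_i$ we must have $\nu\le R$, since otherwise $X_i(R)>z(R)\ge b$ while $\sigma>R$. Hence $S>0$ implies that $\sigma\le R$ or $\rho<\sigma$. Now use Lemma~\ref{lem:envelope}.
\end{proof}

\section{Large opinions: the fast phase}\label{sec:fast}

We prove Proposition~\ref{prop:fast} by repeated doubling. There are two cases, according to whether the leader is well above the size-biased mean.

\begin{lemma}[An isolated leader]\label{lem:isolated}
Suppose that $X_i(0)\ge b\ge\ell$. With probability at least $1-2n^{-1/12}$, there is $r\le\lceil24n/b\rceil$ such that $X_i(r)\ge2b$ or $m(r)>b/4$.
\end{lemma}

\begin{proof}
While $b/2\le X_i<2b$ and $m\le b/4$, we have $m\le X_i/2$. Then \eqref{eq:mgf} with $\theta=-1/6$ shows that
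\[
        \exp\Bigl(-\frac{X_i(r)}6+\frac{rb^2}{96n}\Bigr)
\]
is a supermartingale. The probability of leaving this region through $X_i<b/2$ is at most $e^{-b/12}$. The probability of remaining in it for $\lceil24n/b\rceil$ rounds is at most $e^{b/6-b/4}=e^{-b/12}$.
\end{proof}

\begin{lemma}[A crowded top level]\label{lem:crowd}
Put $\eta=10^{-5}$ and $\zeta=\eta^2/4$. Suppose that $2\ell\le b\le8n^\zeta$, $M(0)<b$, and $m(0)>b/8$. Then $\sigma_b\le C(n/b)\log(2+b/\ell)$ with probability $1-O(n^{-c})$.
\end{lemma}

\begin{proof}
Put $d=\sqrt{b\ell}\le b$. We use Section~\ref{sec:envelope} with
\[
        \delta=\tfrac14,\qquad\theta=\eta d/b,\qquad g=\eta d,\qquad\kappa=2\eta bd.
\]
Let $\lambda_r=bd/100$ for $r<R_1=\lceil n/b\rceil$, and let $\lambda_r=0$ afterwards. Conditions \eqref{eq:parameters} hold. By \eqref{eq:ystar}, $y_*\ge b/9$, so $r_0=0$.

For $r<R_1$, each increment of $z$ is at least $(10^{-2}-12\eta)bd/n$. Hence $z(R_1)\ge d/200$. For $r\ge R_1$, the increment is at least
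\[
        \frac{z(r)b/9-6\eta bd}{n}\ge\frac{b}{20n}\,z(r).
\]
So \eqref{eq:z-hyp} holds for some $R\le C(n/b)\log(2+b/\ell)$.

In each reweighted round, $x>y_*-g\ge b/10$. The adoption probability of an agent changes from $p=x^2/n^2$ to some $q\in[p,p+\lambda_r/n^2]$. The second moment of its weight is
\[
        1+\frac{(q-p)^2}{p(1-p)}\le1+\frac{2\lambda_r^2}{n^2x^2}.
\]
Multiplying over at most $n$ agents and $R_1\le2n/b$ rounds gives
\[
        \E_{\Qbb_i}\Lambda_i=\E\Lambda_i^2\le\exp\Bigl(R_1\frac{b\ell}{50n}\Bigr)\le n^{1/25}.
\]
Thus $\Qbb_i(\Lambda_i>n^{1/2})\le n^{-2/5}$. Finally, $b^2e^{-\theta g}\le64n^{2\zeta-\eta^2}=64n^{-2\zeta}$. Lemma~\ref{lem:escape} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fast}]
Put $b_j=2^jb$. We claim that from a configuration with $M\ge b_j$, with probability $1-O(n^{-c})$, the process reaches $M\ge2b_j$ or $m\ge n^\zeta$ within $C(n/b_j)\log(2+b_j/\ell)$ rounds.

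First apply Lemma~\ref{lem:isolated}. If neither goal has been reached at its stopping time, then $M<2b_j$ and $b_j/4<m<n^\zeta$. In that case Lemma~\ref{lem:crowd} applies at level $2b_j$, which proves the claim.

Since $m\ge M^2/n$, at most $O(\ell)$ doublings are needed before $m\ge n^\zeta$. Their total duration is at most
\[
        \sum_{j\ge0}C\frac n{b_j}\log\Bigl(2+\frac{b_j}\ell\Bigr)\le C'\,\frac nb\log\Bigl(2+\frac b\ell\Bigr).
\]
Theorem~\ref{thm:SS} then finishes the process in $O(n^{1-\zeta}\ell)=O(n/b)$ further rounds. The factor $O(\ell)$ in the failure probability is absorbed by decreasing $c$.
\end{proof}

\section{Worst-case extremality}

It remains to bound the time needed to produce an opinion of size $K\ell$. Here the constant in the escape criterion must be kept exact.

\subsection{The slow phase}

\begin{proposition}[Uniform bound for the slow phase]\label{prop:slow}
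Fix $K\ge1$ and $0<\delta\le1/4$. Uniformly over initial configurations,
\[
        \Pbb\Bigl(\sigma_{K\ell}>\frac{\pi^2}{4(1-3\delta)}\,\frac n\ell\Bigr)\to0.
\]
\end{proposition}

\begin{proof}
We may assume $M(0)<K\ell$. Implied constants in this proof may depend on $K$ and $\delta$. Use Section~\ref{sec:envelope} with
\[
        b=K\ell,\qquad\theta=\ell^{-1/5},\qquad g=\ell^{4/5},\qquad
        \lambda_r=\lambda=\omega^2\ell^2,\qquad\omega=\frac{2(1-3\delta)}\pi.
\]
Both $\kappa$ and $bg$ are $O(\ell^{9/5})$. By induction, \eqref{eq:z} gives
\[
        z(r+1)-z(r)\ge\frac{\max\{z(r),0\}^2+\lambda-O(\ell^{9/5})}{n}\ge\frac\lambda{2n}.
\]
Compare this with the Euler scheme, of step $\ell/n$, for $u'=u^2+\omega^2$, $u(0)=0$. We obtain
\begin{equation}\label{eq:tan}
        \liminf_{n\to\infty}\frac{z(\lfloor sn/\ell\rfloor)}{\ell}\ge\omega\tan(\omega s),\qquad0<s<\frac\pi{2\omega},
\end{equation}
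uniformly in $y_*$. Choose $s_1<\pi/(2\omega)$ with $\omega\tan(\omega s_1)>K$, and put $R=\lfloor s_1n/\ell\rfloor$. Then \eqref{eq:z-hyp} holds, and $R\le\pi^2n/(4(1-3\delta)\ell)$. With $r_1=\lceil8gn/\lambda\rceil=O(n\ell^{-6/5})$, we also have
\begin{equation}\label{eq:linear}
        r_0\le r_1,\qquad z(r)\ge\frac{\lambda r}{4n}\quad(r\ge r_1).
\end{equation}

We now estimate $\log\Lambda_i$ under $\Qbb_i$. Conditioning supporters to stay contributes at most $2b^2r_0/n=o(\ell)$. The remaining contribution of a round $r<\nu_i$ is
\begin{equation}\label{eq:round-cost}
        N_i^+\log\Bigl(1+\frac\lambda{x^2}\Bigr)-(n-x)\log\Bigl(1+\frac\lambda{n^2}\Bigr).
\end{equation}
Its conditional variance is $O(\ell^2\log^2\ell/n)$. Over $R$ rounds these variances add up to $O(\ell\log^2\ell)=o(\ell^2)$. By Chebyshev's inequality, the sum of the terms \eqref{eq:round-cost} differs from the sum of their conditional means by $o(\ell)$ in $\Qbb_i$-probability.

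The conditional mean of \eqref{eq:round-cost} is at most $(\ell^2J(x/\ell)+1)/n$, where
\[
        J(u)=(u^2+\omega^2)\log\Bigl(1+\frac{\omega^2}{u^2}\Bigr)-\omega^2.
\]
The function $J$ is positive and decreasing, with a logarithmic singularity at $0$. For $r<r_1$ we use only $x\ge1$. These rounds contribute $O(\ell^{4/5}\log\ell)=o(\ell)$.

For $r_1\le r<\nu_i$ we have $x>z(r)$. These rounds contribute at most
\[
        \frac{\ell^2}{n}\sum_{r_1\le r<R}J\Bigl(\frac{z(r)}\ell\Bigr)+o(1)
        \le\ell\int_0^{\pi/(2\omega)}J(\omega\tan\omega s)\dd s+o(\ell).
\]
This follows from \eqref{eq:tan} and the reverse Fatou lemma, with an integrable majorant supplied by \eqref{eq:linear}. The substitution $u=\omega\tan\omega s$ evaluates the integral as
\[
        \int_0^\infty\log\Bigl(1+\frac{\omega^2}{u^2}\Bigr)\dd u-\frac{\pi\omega}2
        =\frac{\pi\omega}2=1-3\delta.
\]
Hence $\Qbb_i(\Lambda_i>n^{1-2\delta})=o(1)$, uniformly in $i$ and in the configuration. Since $b^2e^{-\theta g}=K^2\ell^2\exp(-\ell^{3/5})\to0$, Lemma~\ref{lem:escape} applies.
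\end{proof}

\subsection{The extremal constant}

Write $\Pbb_{\mathbf x}$ and $\E_{\mathbf x}$ for the process started from the configuration $\mathbf x$.

\begin{theorem}[Worst-case consensus time]\label{thm:worst}
For every $\varepsilon>0$,
\[
        \max_{\mathbf x}\Pbb_{\mathbf x}\Bigl(T>\Bigl(\frac{\pi^2}4+\varepsilon\Bigr)\frac n{\log n}\Bigr)\to0.
\]
If $M(0)=o(\log n)$, then $T\log n/n\to\pi^2/4$ in probability and in mean. In particular,
\[
        \max_{\mathbf x}\E_{\mathbf x}T\sim\frac{\pi^2}{4}\,\frac n{\log n}.
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:slow}, and then Proposition~\ref{prop:fast} with $b=K\ell$. With probability $1-o(1)$, uniformly in $\mathbf x$,
\[
        T\le\Bigl(\frac{\pi^2}{4(1-3\delta)}+\frac{C\log(2+K)}K\Bigr)\frac n\ell.
\]
Taking $\delta$ small and $K$ large proves the first assertion.

Put $t=\lceil(\pi^2/4+\varepsilon)n/\ell\rceil$ and $q=\max_{\mathbf x}\Pbb_{\mathbf x}(T>t)=o(1)$. The Markov property gives $\Pbb_{\mathbf x}(T>jt)\le q^j$. Hence $\E_{\mathbf x}T\le t/(1-q)$, and the variables $T\ell/n$ are uniformly integrable. Proposition~\ref{prop:lower}(a) supplies the matching lower bound.
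\end{proof}

\subsection{Every number of opinions}

A configuration with $k$ opinions is \emph{balanced} if their sizes differ by at most $1$.

\begin{theorem}[Order of the consensus time]\label{thm:allk}
For $2\le k\le n$, put $k_*=\min\{k,n/\log n\}$ and
\[
        H(n,k)=k_*\log\Bigl(2+\frac n{k_*\log n}\Bigr).
\]
There are absolute constants $c,C>0$ such that $T\le CH(n,k)$ from every configuration with at most $k$ opinions, and $T\ge cH(n,k)$ from a balanced configuration with $k$ opinions. Both bounds hold with probability $1-o(1)$, uniformly in $k$, and both hold for $\E T$.
\end{theorem}

\begin{proof}
Put $b=n/k$. With at most $k$ opinions, $M(0)\ge m(0)\ge b$. The upper bound is Theorem~\ref{thm:worst} if $b<\ell$, and Proposition~\ref{prop:fast} if $\ell\le b\le n^{\zeta/2}$. If $b>n^{\zeta/2}$, then $H(n,k)$ has order $k\ell$, and Theorem~\ref{thm:SS} applies. The number of opinions never increases, so restarting as above bounds the expectation.

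For the lower bound, put $\Gamma=21e^4$. If $b\le\Gamma^2\ell$, then $H(n,k)$ has order $n/\ell$, and Proposition~\ref{prop:lower}(b) applies. Assume $b>\Gamma^2\ell$, and put $d=\sqrt{b\ell}$.

Let $\Delta(r)$ be the difference between the largest and smallest sizes of the $k$ opinions. Stop the process when $\Delta$ first exceeds $b$. Before then, $m\le M\le2b$ and there is no consensus. Divide time into blocks of $k$ rounds.

By \eqref{eq:mgf}, each centered increment of $X_i$ has conditional logarithmic moment generating function at most $8\theta^2b/k$ for $|\theta|\le1$. Take $\theta=\pm\frac12\sqrt{\ell/b}$ and use the maximal inequality. Within a block, all partial sums of these increments lie in $[-10d,10d]$, except with probability $2n^{-3}$. With probability $1-o(1)$, this holds for every opinion in each of the first $\lfloor\ell\rfloor$ blocks.

By \eqref{eq:drift}, the drift of $X_i-X_j$ is $(X_i-X_j)(X_i+X_j-m)/n$. Its absolute value is at most $4|X_i-X_j|/k$. The discrete Gronwall inequality shows that, throughout a block,
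\[
        \Delta\le e^4(\Delta_{\rm start}+20d).
\]
Since $\Delta(0)\le d$, induction gives $\Delta\le\Gamma^jd$ throughout block $j$. This is at most $b$ for $j\le\log(b/\ell)/(2\log\Gamma)$. Therefore
\[
        T>k\Bigl\lfloor\frac{\log(b/\ell)}{2\log\Gamma}\Bigr\rfloor\ge cH(n,k)
\]
with probability $1-o(1)$. The bound for $\E T$ follows.
\end{proof}

\subsection{Why simpler comparisons do not suffice}

Two shortcuts suggest themselves, and neither gives the results above.
\begin{itemize}[leftmargin=*]
\item One might hope that merging opinions always helps the leader. By \eqref{eq:drift}, merging two other opinions increases $m$ and lowers the leader's drift. This is why we measure growth relative to the envelope.
\item One might discard losses and treat opinions as independent pure birth processes. This gives the constant $\pi^2/4$ for distinct opinions. However, it misses the factor $e^{-1/2}$ in the defect mass and so gives the wrong Gumbel centering.
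\end{itemize}

\section{Concluding remarks and open problems}

The worst case of 2-Choices is an extreme-value problem. Almost all of the time is spent waiting for one opinion to complete an unusually fast passage. The constant $\pi^2/4$ comes from Euler's product for the Laplace transform of $\sum_jE_j/j^2$, where the $E_j$ are independent standard exponential variables. The envelope argument shows that no initial configuration can delay this passage to first order.

We leave the following questions open.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Does the configuration with distinct opinions maximize $\E T$ exactly for every $n$? An affirmative answer would be a finite-$n$ extremality theorem in the spirit of~\cite{Long}.
\item Determine the leading constant and the limit law from a balanced configuration when $n/k$ is a constant multiple of $\log n$.
\item Extend the results to the first-repetition rules of~\cite{DejaVu}, which reduce to 2-Choices when two samples are allowed.
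\end{enumerate}

\appendix

\section{Passage-time estimates}\label{app:passage}

We prove Lemma~\ref{lem:passage}. Fix $a>0$. Let $h_\lambda$ solve $\A_ah_\lambda=\lambda h_\lambda$ on $\{1,\ldots,L-1\}$, with $h_\lambda(0)=0$ and $h_\lambda(1)=1$. For $\lambda>0$, optional stopping gives
\[
        \E_1e^{-\lambda\tau}=1/h_\lambda(L).
\]

\begin{lemma}[Laplace transform]\label{lem:laplace}
Uniformly for $\lambda/\ell^2$ in compact subsets of $(0,\infty)$,
\[
        \E_1e^{-\lambda\tau}\sim2\pi\sqrt\lambda\,e^{-\pi\sqrt\lambda-a/2}.
\]
\end{lemma}

\begin{proof}
Put $d_x=1-h_\lambda(x-1)/h_\lambda(x)$, so that $d_1=1$. The equation for $h_\lambda$ reads
\[
        \frac{h_\lambda(x+1)}{h_\lambda(x)}=1+\frac{\lambda+axd_x}{x^2},\qquad
        d_{x+1}=\frac{\lambda+axd_x}{x^2+\lambda+axd_x}.
\]
Let $\varepsilon=2a/\sqrt\lambda\le1$. We claim that $0\le axd_x\le\varepsilon\lambda$ for all $x$. This holds for $x=1$. If it holds for $x$, then
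\begin{equation}\label{eq:d-bounds}
        \frac\lambda{x^2+\lambda}\le d_{x+1}\le\frac{(1+\varepsilon)\lambda}{x^2+\lambda}.
\end{equation}
Hence $a(x+1)d_{x+1}\le4ax\lambda/(x^2+\lambda)\le2a\sqrt\lambda=\varepsilon\lambda$, which proves the claim.

Now
\[
        \log\frac{h_\lambda(L)}{f_\lambda(L)}=\sum_{x=1}^{L-1}\log\Bigl(1+\frac{axd_x}{x^2+\lambda}\Bigr).
\]
Each fraction in the sum is at most $\varepsilon=o(1)$. By \eqref{eq:d-bounds} and $L/\sqrt\lambda\to\infty$, the sum converges to
\[
        a\int_0^\infty\frac{u}{(1+u^2)^2}\dd u=\frac a2.
\]
Combine this with \eqref{eq:euler}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:passage}]
The function $\lambda\mapsto h_\lambda(L)$ is a polynomial of degree $L-1$. Its zeros are the eigenvalues of the generator killed at $0$ and $L$. This matrix is tridiagonal with positive off-diagonal entries, and the killed chain is transient. So the eigenvalues are real, simple and negative. It follows that, conditionally on $\tau<\infty$, the time $\tau$ is a sum of $L-1$ independent exponential variables; compare~\cite{KM,Keilson}. Its density is therefore log-concave.

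Put
\[
        \lambda=\Bigl(\frac\pi{2t}\Bigr)^2,\qquad v^2=\frac{\pi}{4\lambda^{3/2}},\qquad Y=\frac{\tau-t}{v}.
\]
Let $\widetilde\E$ denote expectation after reweighting by $h_\lambda(L)e^{-\lambda\tau}$. Under this law, $Y$ still has a log-concave density. For fixed $s\in\mathbb R$ we have $s/v=o(\lambda)$ and
\[
        \pi\sqrt{\lambda+s/v}-\pi\sqrt\lambda=\frac{st}v-\frac{s^2}2+o(1).
\]
Lemma~\ref{lem:laplace} gives
\[
        \widetilde\E e^{-sY}=e^{st/v}\frac{h_\lambda(L)}{h_{\lambda+s/v}(L)}\to e^{s^2/2}.
\]
Thus $Y$ converges in law to a standard normal variable.

If laws with log-concave densities converge weakly to a law with a continuous density, then the densities converge uniformly~\cite[Proposition~2]{CS}. Since $\lambda v\to\infty$, it follows that
\[
        u_a(t,1)=\frac{e^{\lambda t}}{h_\lambda(L)}\,\widetilde\E\bigl[e^{\lambda vY};\,Y\le0\bigr]
        \sim\frac{e^{\lambda t}}{h_\lambda(L)\,\lambda v\sqrt{2\pi}}.
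\]
Finally, $\lambda t-\pi\sqrt\lambda=-\pi^2/(4t)$ and $2\pi\sqrt\lambda/(\lambda v\sqrt{2\pi})=2\sqrt{\pi/t}$. Lemma~\ref{lem:laplace} now yields the stated formula.
\end{proof}

\end{document}
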